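\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Crit}{\mathrm{Crit}(u)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{\textbf{\large A SHORT PROOF OF THE MONOTONICITY THEOREM AND OF THE CAPACITARY INEQUALITY FOR SUB-STATIC MANIFOLDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
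{\small ABSTRACT: Agostiniani, Mazzieri and Oronzio proved that certain integrals $F_\beta$ over the level sets of a sub-static harmonic potential are $C^1$, monotone and convex for $\beta>\frac{n-2}{n-1}$, with Schwarzschild rigidity, and deduced a capacitary Penrose inequality. We give a short proof of both results. We write $F_\beta$ as a series of smooth convex functions whose integrands vanish near the critical points of the potential, and we sum the series by the Weierstrass test. No estimate near the critical set is needed, and neither is a conformal change or a splitting theorem.}
\end{quote}

\section{Introduction}

We study triples $(M,g,u)$ subject to the two requirements below.
\begin{enumerate}[label=(\alph*)]
\item $(M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $n\geq3$, asymptotically flat with one end. Its boundary $\partial M$ is smooth, compact, nonempty and possibly disconnected.
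\item The function $u\in C^\infty(M)$ solves
\begin{equation}\label{system}
\begin{cases}
u\,\Ric-\D^2u\geq0 &\text{in } M,\\
\Delta u=0 &\text{in } M,\\
u=0 &\text{on }\partial M,\\
u\to1 &\text{at }\infty,
\end{cases}
\end{equation}
where $\D$ is the Levi--Civita connection of $g$.
\end{enumerate}
Following \cite{AMO}, we call $(M,g,u)$ a \emph{sub-static harmonic triple}. It is \emph{static} when $u\,\Ric=\D^2u$. The condition at infinity in (a) has the following meaning.

\begin{definition}\label{AF}
$(M,g)$ is \emph{asymptotically flat with one end} if its scalar curvature is integrable and the complement of some compact set has a chart $x$ onto the exterior of a closed ball of $\R^n$ in which
\[
|g_{ij}-\delta_{ij}|+|x|\,|\partial g_{ij}|+|x|^2|\partial^2g_{ij}|=O(|x|^{-p})\qquad\text{for some }p>\tfrac{n-2}{2}.
\]
\end{definition}

\noindent Of this definition we use only the decay, and only with $p>0$. The model triple is the \emph{Schwarzschild solution} of mass $m>0$,
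\begin{equation}\label{schw}
M=\big[(2m)^{\frac1{n-2}},+\infty\big)\times\SSS^{n-1},\qquad g=\frac{dr\otimes dr}{1-2mr^{2-n}}+r^2g_{\SSS^{n-1}},\qquad u=\sqrt{1-2mr^{2-n}},
\end{equation}
on which $u$ serves as a smooth coordinate up to the boundary.

\smallskip\noindent
For $\beta\geq0$ and $\tau\geq1$, set
\begin{equation}\label{F}
F_\beta(\tau):=(1+\tau)^{\beta\frac{n-1}{n-2}}\int\limits_{\big\{u=\sqrt{\frac{\tau-1}{\tau+1}}\big\}}|\D u|^{\beta+1}\,d\sigma .
\end{equation}
Agostiniani and Mazzieri \cite{AM} showed that these functions are monotone when the triple is static and $\beta\geq2$. The main theorem of Agostiniani, Mazzieri and Oronzio \cite{AMO} covers all sub-static harmonic triples and all $\beta>\frac{n-2}{n-1}$. It says that $F_\beta$ is $C^1$, nonincreasing and convex, and that $F_\beta'$ can vanish only where the manifold is Schwarzschild. We restate it as Theorem~\ref{main}, and our purpose is to give it a short proof.

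The difficulty comes from the critical points of $u$. The second derivative of $F_\beta$ involves negative powers of $|\D u|$, and the theorem asserts differentiability at critical values too. In \cite{AMO} one passes to an asymptotically cylindrical conformal metric and cuts off a vector field near the critical set. The resulting error is controlled by an estimate on the level sets of the length of the gradient. The proof also uses theorems on the size of nodal and critical sets, a separate argument for critical levels, and Kasue's splitting theorem. Divergence identities avoid the conformal change for static metrics \cite{CCLS} and in Euclidean space \cite{CeMi}. In \cite{CeMi}, as in the nonlinear theory of \cite{BPP}, critical points are again handled by a cut-off. For an approach through measure-valued divergences, in spaces with nonnegative Ricci curvature, see \cite{GV}.

\smallskip\noindent
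Our argument runs as follows. The function $w=2|\D u|^{\frac{n-2}{n-1}}/(1-u^2)$ is subharmonic for a weighted Laplacian, and $\tau=(1+u^2)/(1-u^2)$ is harmonic for the same operator. Hence, if $\phi$ is smooth, convex and zero near $0$, the integral of $\phi(w)|\D u|$ over the level sets is a smooth convex function of $\tau$. Critical points play no role here, because $\phi(w)$ vanishes near them. Now $F_\beta$ corresponds to $\phi(y)=y^q$ with $q=\beta\frac{n-1}{n-2}$, and $y^q$ is a \emph{sum} of such functions $\phi$ precisely when $q>1$. Convexity bounds each term of the resulting series, and also its derivative, by its value on $\partial M$. So the series can be differentiated term by term.

This decomposition is the point of the paper, and we have not seen it used for these monotonicity formulas. The other ingredients are known. The subharmonicity of $|\D u|^{\frac{n-2}{n-1}}$ in $\R^n$ goes back to Stein and Weiss \cite{SW}. Our Lemma~\ref{bochner} is the Bochner--Kato computation of \cite{AM,AMO}, written in the original metric; in the static case this form appears in \cite{NSIY}. Convexity of the means of subharmonic functions is the classical theme of Hardy and Riesz \cite{Riesz}, extended to level sets of Green functions in \cite{Watson}. Colding and Minicozzi \cite{Colding,CoMi} applied such means to powers of the gradient under nonnegative Ricci curvature, and obtained monotonicity from convexity and boundedness, as we do.

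\smallskip\noindent
The geometric consequence of the theorem concerns the capacity of the boundary,
\begin{equation}\label{cap}
\C:=\frac{1}{(n-2)|\SSS^{n-1}|}\inf\bigg\{\int_M|\D v|^2d\mu\ :\ v\in\mathrm{Lip}_{loc}(M),\ v=0\text{ on }\partial M,\ v\to1\text{ at }\infty\bigg\}.
\end{equation}

\begin{theorem}[Capacitary Riemannian Penrose Inequality, \cite{AMO}]\label{penrose}
Every sub-static harmonic triple with connected boundary satisfies
\begin{equation}\label{ineq}
\C\geq\frac12\bigg(\frac{|\partial M|}{|\SSS^{n-1}|}\bigg)^{\frac{n-2}{n-1}}.
\end{equation}
Equality occurs exactly when $(M,g)$ is isometric to the Schwarzschild manifold of mass $\C$.
\end{theorem}

\noindent We use no result of \cite{AMO}. In particular, we neither use nor reprove the separate uniqueness theorem obtained there from the Positive Mass Theorem.

\smallskip\noindent
Section~\ref{prel} contains the asymptotics of $u$ and a differentiation formula. In Section~\ref{mon} we prove Theorems~\ref{main} and~\ref{penrose}, relying on two propositions that are established in Section~\ref{weighted}. The Appendix gives a second proof of Theorem~\ref{penrose}, by the Maximum Principle.

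\section{Preliminaries}\label{prel}

From now on $(M,g,u)$ is a sub-static harmonic triple. The Maximum Principle gives $0<u<1$ in the interior $\mathring M$, and $u:M\to[0,1)$ is proper. By the Hopf Lemma, $\D u\neq0$ on $\partial M$. On $\partial M$ the tensor $-\D^2u$ is nonnegative and trace-free, hence zero, so $|\D u|$ is constant on each boundary component. We write
\[
\Crit:=\{\D u=0\},\qquad \nu:=\frac{\D u}{|\D u|},\qquad \Lambda:=\int_{\partial M}|\D u|\,d\sigma>0 .
\]
By the Divergence Theorem, the flux of $\D u$ through a regular level set, or through a large coordinate sphere, equals $\Lambda$.

\subsection{Asymptotics of the potential}

The next lemma is standard. We include a proof, whose barrier is the one used in \cite{AMO}.

\begin{lemma}\label{asym}
We have $\Lambda=(n-2)|\SSS^{n-1}|\,\C$ and, as $|x|\to\infty$,
\[
|x|^{n-2}(1-u)\to\C,\qquad |x|^{n-1}|\D u|\to(n-2)\,\C .
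\]
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<p$. For large $|x|$, the function $|x|^{2-n}-|x|^{2-n-\varepsilon}$ is positive and its Laplacian is $-\varepsilon(n-2+\varepsilon)|x|^{-n-\varepsilon}+O(|x|^{-n-p})<0$. By comparison, $0<1-u\leq c|x|^{2-n}$ near infinity.

The function $v_R(x)=R^{n-2}(1-u(Rx))$ is harmonic for the metric $g_{ij}(Rx)$, which tends to $\delta_{ij}$ in $C^2_{loc}(\R^n\setminus\{0\})$ as $R\to\infty$. By the interior Schauder estimates, every sequence $R\to\infty$ has a subsequence along which $v_R$ converges in $C^2_{loc}$ to a harmonic function $v$ on $\R^n\setminus\{0\}$, with $0\leq v\leq c|x|^{2-n}$. The Kelvin transform of $v$ is bounded, hence constant, so $v=a|x|^{2-n}$. Each $v_R$ has flux $-\Lambda$ through the unit sphere, so $(n-2)|\SSS^{n-1}|\,a=\Lambda$. Thus $a$ is independent of the subsequence, and the two limits hold with $a$ in place of $\C$.

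In particular, all values $t$ close to $1$ are regular. For any competitor $v$ in \eqref{cap},
\[
\int_{\{u<t\}}\langle\D v,\D u\rangle\,d\mu=\int_{\{u=t\}}v\,|\D u|\,d\sigma\longrightarrow\Lambda\qquad\text{as }t\to1 .
\]
Taking $v=u$ gives $\int_M|\D u|^2d\mu=\Lambda$, and the Cauchy--Schwarz inequality then gives $\int_M|\D v|^2d\mu\geq\Lambda$ for every $v$. Hence $a=\C$.
\end{proof}

\subsection{Integration on the level sets}

Set
\begin{equation}\label{T}
T:=\frac{1+u^2}{1-u^2},\qquad \omega:=\frac{(1-u^2)^2}{4u},\qquad\text{so that}\qquad \omega\,\D T=\D u\quad\text{in }\mathring M .
\end{equation}
The level set in \eqref{F} is $\Sigma_\tau:=\{T=\tau\}$, and $\Sigma_1=\partial M$. Integrals over $\Sigma_\tau$ are taken on the smooth hypersurface $\Sigma_\tau\setminus\Crit$. Since the integrand in \eqref{F} vanishes on $\Crit$, this is the same as integrating over all of $\Sigma_\tau$ with respect to the Hausdorff measure $\mathcal H^{n-1}$.

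\begin{lemma}\label{diff}
Let $Z$ be a smooth vector field on $\mathring M$ that vanishes in a neighbourhood of $\Crit$. Then its flux through $\Sigma_\tau$ is a smooth function of $\tau\in(1,\infty)$, and
\[
\frac{d}{d\tau}\int_{\Sigma_\tau}\langle Z,\nu\rangle\,d\sigma=\int_{\Sigma_\tau}\frac{\dv Z}{|\D T|}\,d\sigma .
\]
\end{lemma}

\begin{proof}
As $T$ is proper, a partition of unity reduces the claim to the case where $Z$ has compact support in a chart $(y',y^n)$ with $y^n=T$. There $d\sigma=|\D T|\sqrt{\det g}\,dy'$, and the flux is $\int Z^n\sqrt{\det g}\,dy'$. Its derivative is $\int\partial_n(Z^n\sqrt{\det g})\,dy'=\int\dv Z\,\sqrt{\det g}\,dy'$.
\end{proof}

\section{Monotonicity and Outer Rigidity Theorem}\label{mon}

\begin{theorem}[Monotonicity and Outer Rigidity Theorem, \cite{AMO}]\label{main}
Let $(M,g,u)$ be a sub-static harmonic triple and let $\beta>\frac{n-2}{n-1}$.
\begin{enumerate}[label=(\roman*)]
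\item \underline{Differentiability, Monotonicity and Outer Rigidity}: $F_\beta$ is finite and continuous on $[1,\infty)$, and it is $C^1$ on $(1,\infty)$ with $F_\beta'\leq0$. If $F'_\beta(\tau_0)=0$ for some $\tau_0>1$, then the region $\big\{u\geq\sqrt{(\tau_0-1)/(\tau_0+1)}\big\}$ is isometric to
\begin{equation}\label{model}
\Big([r_0,+\infty)\times\SSS^{n-1},\ \frac{dr\otimes dr}{1-2\C r^{2-n}}+r^2g_{\SSS^{n-1}}\Big),\qquad r_0=[\C(1+\tau_0)]^{\frac1{n-2}} .
\end{equation}
\item \underline{Convexity}: $F_\beta$ is convex on $[1,\infty)$.
\end{enumerate}
\end{theorem}

\noindent For the proof we introduce
\[
\gamma:=\frac{n-2}{n-1},\qquad w:=(1+T)\,|\D u|^\gamma=\frac{2\,|\D u|^\gamma}{1-u^2},\qquad I_\phi(\tau):=\int_{\Sigma_\tau}\phi(w)\,|\D u|\,d\sigma ,
\]
where $\phi:[0,\infty)\to[0,\infty)$ is continuous. Thus $F_\beta=I_\phi$ for $\phi(y)=y^{\beta/\gamma}$. The function $w$ is continuous on $M$, zero on $\Crit$, and smooth and positive elsewhere. By Lemma~\ref{asym}, $\Sigma_\tau$ is regular for large $\tau$, and
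\begin{equation}\label{limit}
w\to w_\infty:=\frac{[(n-2)\C]^\gamma}{\C}\quad\text{at }\infty,\qquad\text{hence}\qquad \lim_{\tau\to\infty}I_\phi(\tau)=\Lambda\,\phi(w_\infty).
\end{equation}
We call $\phi$ \emph{admissible} if it is smooth, convex and zero in a neighbourhood of $0$. The following two facts are proved in Section~\ref{weighted}.

\begin{proposition}\label{convex}
If $\phi$ is admissible, then $I_\phi$ is continuous and nonincreasing on $[1,\infty)$ and smooth on $(1,\infty)$, where
\begin{equation}\label{second}
I_\phi''(\tau)\geq\int_{\Sigma_\tau}\frac{\omega\,\phi''(w)\,|\D w|^2}{|\D T|}\,d\sigma\geq0 .
\end{equation}
\end{proposition}

\begin{proposition}\label{rigid}
Let $\tau_0\geq1$. If $\D w=0$ in $\{T>\tau_0\}\setminus\Crit$, then $(\{T\geq\tau_0\},g)$ is isometric to \eqref{model}.
\end{proposition}

\begin{proof}[\underline{Proof of Theorem~\ref{main}. Step 1: Differentiability, Monotonicity and Convexity}]
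Let $q=\beta/\gamma>1$. Choose a partition of unity $\{\chi_j\}_{j\in\mathbb N}$ on $(0,\infty)$, with $0\leq\chi_j\in C_c^\infty(0,\infty)$, and put
\[
\phi_j(y):=q(q-1)\int_0^y(y-s)\,s^{q-2}\chi_j(s)\,ds,\qquad I_j:=I_{\phi_j}.
\]
Each $\phi_j$ is admissible, with $\phi_j''(y)=q(q-1)y^{q-2}\chi_j(y)$. Since $q>1$, we have $\sum_j\phi_j(y)=y^q$ for all $y\geq0$. By the Monotone Convergence Theorem,
\begin{equation}\label{series}
F_\beta(\tau)=\sum_jI_j(\tau)\qquad\text{for every }\tau\geq1 .
\end{equation}
By Proposition~\ref{convex}, each $I_j$ is nonnegative, nonincreasing and convex. Therefore, for $\tau>1$,
\begin{equation}\label{Mtest}
0\leq I_j(\tau)\leq I_j(1),\qquad 0\leq-I_j'(\tau)\leq\frac{I_j(1)-I_j(\tau)}{\tau-1}\leq\frac{I_j(1)}{\tau-1}.
\end{equation}
The sum $\sum_jI_j(1)=F_\beta(1)$ is finite, being the integral of a continuous function over $\partial M$. By the Weierstrass test, \eqref{series} converges uniformly on $[1,\infty)$, and the differentiated series converges locally uniformly on $(1,\infty)$. So $F_\beta$ is continuous and convex on $[1,\infty)$, and it is $C^1$ on $(1,\infty)$ with $F_\beta'=\sum_jI_j'\leq0$.

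\medskip\noindent
\emph{\underline{Step 2: Outer Rigidity.}}
If $F_\beta'(\tau_0)=0$, then $I_j'(\tau_0)=0$ for every $j$. Being nonpositive and nondecreasing, $I_j'$ vanishes on $[\tau_0,\infty)$. By \eqref{second}, $\chi_j(w)|\D w|^2=0$ in $\{T>\tau_0\}\setminus\Crit$. Summing over $j$ gives $\D w=0$ there, and Proposition~\ref{rigid} applies.
\end{proof}

\begin{proof}[\underline{Proof of Theorem~\ref{penrose}. Step 1: Inequality}]
As $\partial M$ is connected, $|\D u|=\Lambda/|\partial M|$ on it. Hence $w$ takes on $\partial M$ the constant value
\begin{equation}\label{wb}
w_\partial=2\bigg(\frac{(n-2)\,\C\,|\SSS^{n-1}|}{|\partial M|}\bigg)^{\gamma}=2\,\C\bigg(\frac{|\SSS^{n-1}|}{|\partial M|}\bigg)^{\gamma}w_\infty ,
\end{equation}
and \eqref{ineq} says that $w_\partial\geq w_\infty$. Fix $\beta>\gamma$. Theorem~\ref{main} and \eqref{limit} give
\[
\Lambda\,w_\partial^{\beta/\gamma}=F_\beta(1)\geq\lim_{\tau\to\infty}F_\beta(\tau)=\Lambda\,w_\infty^{\beta/\gamma}.
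\]

\noindent
\emph{\underline{Step 2: Rigidity.}}
If equality holds, $F_\beta$ is constant. Step 2 of the previous proof then gives $\D w=0$ in $\mathring M\setminus\Crit$, and we apply Proposition~\ref{rigid} with $\tau_0=1$. Conversely, on the Schwarzschild manifold of mass $m$, the Maximum Principle forces $u$ to be the function in \eqref{schw}. Then $|\D u|=(n-2)mr^{1-n}$, and both sides of \eqref{ineq} equal $m$.
\end{proof}

\begin{remark}
For completeness, we note that $F_\beta$ is finite for every $\beta\geq0$. If $0\leq\eta\leq1$ is smooth and vanishes near $\Crit$, then $\int_{\Sigma_\tau}\eta|\D u|\,d\sigma$ is continuous in $\tau$. It is at most $\Lambda$ at regular values, which are dense by Sard's Theorem. Letting $\eta$ increase to $1$ off $\Crit$, we get $\int_{\Sigma_\tau}|\D u|\,d\sigma\leq\Lambda$ for all $\tau$. By dominated convergence as $\beta\downarrow\gamma$, it follows that $F_\gamma$ is nonincreasing and convex as well.
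\end{remark}

\section{Weighted setting}\label{weighted}

On $\mathring M$ we consider the operator
\[
Lz:=\dv(\omega\,\D z).
\]
By \eqref{T}, $LT=\Delta u=0$. Away from $\Crit$, let $\mathrm h=|\D u|^{-1}\D^2u|_{\nu^\perp}$ be the second fundamental form of the level sets, $\mathrm H$ its trace and $\mathring{\mathrm h}$ its trace-free part. We denote by $\D^\top$ the tangential gradient. Since $u$ is harmonic,
\begin{equation}\label{H}
\mathrm H=-\langle\D\log|\D u|,\nu\rangle .
\end{equation}
The next lemma is the only place where the inequality in \eqref{system} is used in the interior.

\begin{lemma}\label{bochner}
In $\mathring M\setminus\Crit$, the function $f=|\D u|^\gamma$ satisfies
\[
Lw=\frac{1-u^2}{2}\,\dv\Big(\frac{\D f}{u}\Big)=\gamma\,\omega\,w\,Q\geq0,
\]
where
\[
Q:=|\mathring{\mathrm h}|^2+\gamma\,\big|\D^\top\log|\D u|\big|^2+\Big(\Ric-\frac{\D^2u}{u}\Big)(\nu,\nu).
\]
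\end{lemma}

\begin{proof}
From $w=2f/(1-u^2)$ we get
\[
\omega\,\D w=\frac{1-u^2}{2}\,\frac{\D f}{u}+f\,\D u .
\]
On taking the divergence, the two terms $\pm\langle\D f,\D u\rangle$ cancel, which proves the first equality. Since $\gamma-2=-\frac n{n-1}$, the Bochner formula gives
\[
u\,\dv\Big(\frac{\D f}{u}\Big)=\Delta f-\frac{\langle\D f,\D u\rangle}{u}
=\gamma f\bigg[\frac{|\D^2u|^2}{|\D u|^2}-\frac n{n-1}\big|\D\log|\D u|\big|^2+\Big(\Ric-\frac{\D^2u}{u}\Big)(\nu,\nu)\bigg].
\]
Splitting into normal and tangential components and using \eqref{H}, we find
\[
\frac{|\D^2u|^2}{|\D u|^2}=\frac n{n-1}\mathrm H^2+2\big|\D^\top\log|\D u|\big|^2+|\mathring{\mathrm h}|^2,\qquad
\big|\D\log|\D u|\big|^2=\mathrm H^2+\big|\D^\top\log|\D u|\big|^2 .
\]
So the square bracket equals $Q$, whose three terms are nonnegative. Finally, $\omega w=(1-u^2)f/(2u)$.
\end{proof}

\begin{proof}[\underline{Proof of Proposition~\ref{convex}}]
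The function $z=\phi(w)$ vanishes near $\Crit$ and is smooth on $M$. We apply Lemma~\ref{diff} first to $z\,\D u$ and then to $\omega\,\D z$. Since $|\D u|=\omega|\D T|$, this shows that $I_\phi$ is smooth on $(1,\infty)$, with
\begin{equation}\label{derivs}
I_\phi'(\tau)=\int_{\Sigma_\tau}\omega\,\langle\D z,\nu\rangle\,d\sigma,\qquad I_\phi''(\tau)=\int_{\Sigma_\tau}\frac{Lz}{|\D T|}\,d\sigma .
\end{equation}
Here $Lz=\phi'(w)Lw+\omega\,\phi''(w)|\D w|^2$. As $\phi'\geq0$, Lemma~\ref{bochner} yields \eqref{second}. Moreover, $I_\phi$ is continuous at $\tau=1$, because $\partial M$ is a regular level set of $u$. It is therefore convex on $[1,\infty)$. By \eqref{limit} it has a finite limit at infinity, so it is nonincreasing.
\end{proof}

\begin{proof}[\underline{Proof of Proposition~\ref{rigid}. Step 1: The function $w$ is constant}]
Write $\Omega=\{T>\tau_0\}=\{u>t_0\}$ and $E=\{u\geq t_0\}$. By the Maximum Principle, no component of $\Omega$ is relatively compact. So every component meets the set $\{|x|>R\}$, which for large $R$ is connected and contained in $\Omega$. Hence $\Omega$ is connected. The smooth function $w^{2/\gamma}=(1+T)^{2/\gamma}|\D u|^2$ has zero gradient in $\Omega\setminus\Crit$ by assumption, and on $\Crit$ because it is minimal there. Thus $w\equiv w_\infty>0$ on $\overline\Omega$.

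We check that $E=\overline\Omega$. The set $A=E\setminus\overline\Omega$ consists of interior local maxima of $u$, so $u\equiv t_0$ near each of its points by the Strong Maximum Principle. Hence $A$ is open and $\D u=0$ on $\overline A$. Since $\D u\neq0$ on $\overline\Omega$, the set $A$ is also closed, and so it is empty.

\medskip\noindent
\emph{\underline{Step 2: The metric is a warped product.}}
Define $r:=[\C(1+T)]^{\frac1{n-2}}$, so that $u^2=1-2\C r^{2-n}$. The identity $w\equiv w_\infty$ on $E$ becomes
\begin{equation}\label{grad}
|\D u|=(n-2)\,\C\,r^{1-n},\qquad\text{whence}\qquad \D r=u\,\nu .
\end{equation}
By \eqref{H}, $\mathrm H=(n-1)u/r$. Since $Lw=0$ in $\Omega$, Lemma~\ref{bochner} gives $\mathring{\mathrm h}=0$. So $\mathrm h$ is $u/r$ times the induced metric.

The flow of $\D u/|\D u|^2$ identifies $E$ with $[t_0,1)\times\Sigma$, where $\Sigma=\Sigma_{\tau_0}$ is a closed manifold, connected because $E$ is. In $\Omega$ we can use $r$ as the first coordinate. Then $g=u^{-2}dr\otimes dr+g_r$, and the metrics $g_r$ on $\Sigma$ satisfy $\partial_rg_r=2\mathrm h/u=(2/r)\,g_r$. Therefore
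\[
g=\frac{dr\otimes dr}{1-2\C r^{2-n}}+r^2k
\]
for a fixed metric $k$ on $\Sigma$. Written in the coordinate $u$, this identity extends to $u=t_0$ by continuity, also when $t_0=0$.

\medskip\noindent
\emph{\underline{Step 3: The cross section is the unit sphere.}}
Fix a $2$-plane $\Pi$ tangent to $\Sigma$. On the level $r$, the Gauss equation reads
\[
\sec_k(\Pi)=u^2+r^2\sec_g(\Pi).
\]
As $r\to\infty$, we have $r/|x|\to1$ by Lemma~\ref{asym}, and $\sec_g=O(|x|^{-2-p})$ by Definition~\ref{AF}. Hence $\sec_k\equiv1$, and $(\Sigma,k)$ is a Riemannian quotient of the unit sphere $\SSS^{n-1}$. Integrating \eqref{grad} over a level set gives $\Lambda=(n-2)\,\C\,\mathrm{vol}(\Sigma,k)$, that is, $\mathrm{vol}(\Sigma,k)=|\SSS^{n-1}|$. The quotient is therefore trivial.
\end{proof}

\begin{remark}
The integral representation of the derivative, on which the proof in \cite{AMO} is built, is here a consequence. By \eqref{Mtest}, $I_j'\to0$ at infinity. So \eqref{derivs} and the Coarea Formula give $-I_j'(\tau)=\int_{\{T>\tau\}}L(\phi_j(w))\,d\mu$. The integrands are nonnegative, and summing over $j$ we obtain, for every $\tau>1$ and $q=\beta/\gamma>1$,
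\[
-F_\beta'(\tau)=\int_{\{T>\tau\}\setminus\Crit}\omega\,w^q\Big[\beta\,Q+q(q-1)\,|\D\log w|^2\Big]\,d\mu .
\]
In particular, this integral converges.
\end{remark}

\section{Appendix}

Theorem~\ref{penrose} can also be proved without the functions $F_\beta$. For static metrics, the comparison function below and its use to obtain the inequality appear in the work of Nozawa, Shiromizu, Izumi and Yamada; see \cite[equation (5.25)]{NSIY} and the reference given there. Lemma~\ref{bochner} extends their argument to the sub-static case, and Proposition~\ref{rigid} settles the case of equality.

\begin{proof}[\underline{Second proof of Theorem~\ref{penrose}}]
Fix $\tau\geq1$, let $W(\tau)=\max_{\Sigma_\tau}w$, and consider
\[
z:=|\D u|^\gamma-\tfrac12W(\tau)(1-u^2)=\tfrac12(1-u^2)\big(w-W(\tau)\big).
\]
This function is nonpositive on $\Sigma_\tau\cup\Crit$ and tends to $0$ at infinity. Since $\dv(u^{-1}\D(u^2))=2\Delta u=0$, Lemma~\ref{bochner} gives $\dv(u^{-1}\D z)\geq0$ in $\mathring M\setminus\Crit$. Suppose that $z$ were positive somewhere in $\{T\geq\tau\}$. The set where it attains its maximum over this region would be nonempty, compact and, by the Strong Maximum Principle, open in $M$. This is impossible. Hence
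\[
w\leq W(\tau)\quad\text{in }\{T\geq\tau\},\qquad\text{and so}\qquad w_\infty\leq W(\tau).
\]
For $\tau=1$ this says that $w_\infty\leq w_\partial$, which is \eqref{ineq} by \eqref{wb}.

If equality holds, then $w\leq w_\infty$ on $M$, while $W(2)\geq w_\infty$. So $w$ attains its positive maximum at an interior point. As $Lw\geq0$ wherever $w>0$ in $\mathring M$, the Strong Maximum Principle shows that $w$ is constant, and Proposition~\ref{rigid} applies with $\tau_0=1$. The converse was checked in Section~\ref{mon}.
\end{proof}

\end{document}
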